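\documentclass{llncs}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\hY{\hat{\mathcal{Y}}}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\hg{\hat{g}}
\def\hh{\hat{h}}
\def\hS{\hat{\Sigma}}
\def\eqdef{\triangleq}
\def\logeps{\log(\eps^{-1})}
\def\logeeps{\log(e\eps^{-1})}
\def\KL{\mathrm{KL}}
\newcommand\iv[2]{\mathopen{]}#1;#2\mathclose{]}}

\begin{document}

\title{Fast rates and fast deviation inequalities for mixture rules
with polylogarithmic memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fast rates with polylogarithmic memory}
\institute{}
\maketitle

\begin{abstract}
For mixable losses, such as the least square and logarithmic losses,
exponential weights predict any sequence of length $n$ as well as the best of
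$M$ reference functions, up to a cumulative loss of order $\log M$. This fact
lies behind the $1/n$ rate of the progressive mixture rule. It requires one
weight per function. With $b\ll M$ bits of memory, the best known regret on
arbitrary sequences is about $\sqrt{Mn/b}$, which is the slow rate.

We show that the fast rate needs only polylogarithmic memory. For any mixable
loss, bounded or not, and for $C\log^4(Mn)\le b\le M$, we construct a
randomized mixture rule with $b$ bits whose regret on any fixed sequence is,
with probability at least $1-\eps$, at most
$$\frac{M}{b}\,\logeeps$$
up to a factor of order $\log^5(Mn)$. For bounded losses, a variant satisfies
the same bound for the cumulative excess risk under any data generating
process. Its progressive mean therefore has deviations of order $1/n$ up to
logarithmic factors, unlike the progressive mixture rule. Lower bounds show
that the dependence on $M$, $b$ and $\eps$ is optimal up to these factors.
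\end{abstract}

\section{Setup and notation}

Input-output pairs $z_t=(x_t,y_t)\in\X\times\Y$, $t=1,\dots,n$, arrive one at a
time, with $n\ge2$. A prediction function maps $\X$ to a prediction set $\hY$,
and predicting $y'$ when the output is $y$ costs
$\ell(y,y')\in\R\cup\{+\infty\}$. We are given a reference set $\G$ of $M\ge2$
prediction functions. The case where $\X=\hY^M$ and $\G$ consists of the $M$
coordinate maps is called the \emph{expert setting}.

Before round $t$, the learner chooses a prediction function $\hh_t$. For
integers $u\le v$, let $\iv{u}{v}\eqdef\{u+1,\dots,v\}$. The cumulative losses
on an interval $J\subset\iv{0}{n}$ are
$$\hS_J\eqdef\sum_{t\in J}\ell[y_t,\hh_t(x_t)]
\qquad\text{and}\qquad
\Sigma_J(g)\eqdef\sum_{t\in J}\ell[y_t,g(x_t)].$$
We drop the index when $J=\iv{0}{n}$. The \emph{regret} is
$\hS-\min_{g\in\G}\Sigma(g)$.

\vspace{0.1cm}
\noindent{\bf Main assumptions.}
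The first property below is used for upper bounds and the second for lower
bounds. The loss is
\begin{itemize}
\item \emph{$\lam$-mixable}, with $\lam>0$, if for any probability distribution
$p$ on $\G$ there is a prediction function $h_p$ such that
\begin{equation}\label{eq:mix}
\forall (x,y)\qquad
\ell[y,h_p(x)]\le-\frac1\lam\log\E_{g\sim p}\,e^{-\lam\ell[y,g(x)]};
\end{equation}
\item \emph{$c_0$-curved}, with $c_0>0$, if there are two outputs $y_+,y_-$
such that, for $|\gamma|\le1/2$, the minimum
$$\psi(\gamma)\eqdef\min_{y'\in\hY}
\Big\{\frac{1+\gamma}2\ell(y_+,y')+\frac{1-\gamma}2\ell(y_-,y')\Big\}$$
exists, is finite, and satisfies
$2\psi(0)-\psi(\gamma)-\psi(-\gamma)\ge c_0\gamma^2$.
\end{itemize}
If $y'\mapsto e^{-\lam\ell(y,y')}$ is concave for every $y$, then
\eqref{eq:mix} holds with $h_p=\E_{g\sim p}\,g$. This covers
\begin{itemize}
\item the least square loss on $\Y=\hY=[-1;1]$, with $\lam=1/8$ and $c_0=2$;
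\item the logarithmic loss $\ell(y,y')=-\log y'(y)$, where $y'$ is a
distribution on a countable alphabet of at least two letters, with $\lam=1$
and $c_0=1$;
\item the exponential and logit losses on bounded intervals.
\end{itemize}

\vspace{0.1cm}
\noindent{\bf Rules with bounded memory.}
A \emph{rule with $b$ bits} has states $W_0,\dots,W_n$ in $\{0,1\}^b$. The state
$W_0$ is drawn independently of the data. The state $W_t$ is a function of $t$,
$W_{t-1}$, $z_t$ and fresh random draws. The function $\hh_t$ is determined by
$t$ and $W_{t-1}$. The rule knows $n$, $\G$ and $\ell$, and computations inside
a round are free. Whatever is carried to the next round is counted, including
past random draws. The data are always independent of the draws of the rule.

\vspace{0.1cm}
When memory is not limited, Vovk's aggregating algorithm
\cite{Vov90,Hau98} uses $h_p$ with $p(g)\propto
\exp[-\lam\Sigma_{\iv{0}{t-1}}(g)]$ and has regret at most $(\log M)/\lam$. For
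i.i.d. data, averaging these functions over time gives the progressive
(indirect) mixture rules, which go back to Barron \cite{Bar87} and Catoni
\cite{Cat97}. Their expected excess risk is of order $(\log M)/n$. Audibert
\cite{Aud07a} showed that their deviations can be of order $1/\sqrt n$, and that
rules selecting one element of $\G$ are limited to this slow rate even in
expectation. Fast deviation inequalities were later obtained by other
procedures \cite{Aud07b,Lec14,Win17,Hoe23}. All of them keep the sample or a
statistic for each reference function. So do the algorithms of Saad and
Blanchard \cite{Saa22}, which have constant regret while consulting only a few
experts per round.

Srinivas, Woodruff, Xu and Zhou \cite{Sri22} began the study of expert advice
with limited memory, for general bounded losses. After the works
\cite{Pen23a,Aam23}, Peng and Rubinstein \cite{Pen23b} obtained the regret
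$\sqrt{Mn/b}$ up to logarithmic factors, which is optimal for such losses by
\cite{Sri22}. Braverman et al.\ \cite{Bra26} obtained a similar bound on every
interval. To our knowledge, for the least square or logarithmic loss, no rule
with memory sublinear in $M$ was known to beat $\sqrt n$ on arbitrary
sequences.

We write $\Lam\eqdef\log(Mn)$. The letter $C$ stands for positive constants,
which are universal unless stated otherwise. All functions are assumed
measurable.

\section{Regret convergence rate}

Our main result is that memory constraints change the dependence of the regret
on $M$, but affect its dependence on $n$ only through logarithms.

\begin{theorem}\label{th:1}
Assume that the loss is $\lam$-mixable. Let $\pi$ be a probability distribution
on $\G$ and $s\in\{1,\dots,M\}$. There is a rule with at most $Cs\Lam^4$ bits
such that for any sequence, any interval $J$, any $A\subset\G$ with $\pi(A)>0$
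and any $0<\eps<1$, with probability at least $1-\eps$,
\begin{equation}\label{eq:main}
\hS_J\le\max_{g\in A}\Sigma_J(g)
+\frac{C\Lam}{\lam}\Big(1+\frac{\logeeps}{s\,\pi(A)}\Big).
\end{equation}
In particular, when $\pi$ is uniform, with probability at least $1-\eps$,
\begin{equation}\label{eq:main2}
\hS\le\min_{g\in\G}\Sigma(g)+\frac{C\Lam}{\lam}\,\frac Ms\,\logeeps.
\end{equation}
Conversely, consider the expert setting with the least square loss on $[-1;1]$.
Let $0<\eps\le1/64$, $1\le b\le2^{-12}M$ and $n\ge(M/b)\logeps$. For any rule
with $b$ bits,
\begin{itemize}
\item there is a sequence on which, with probability at least $\eps$, the
regret is at least $\frac{M}{128\,b}\logeps$;
\item if the rule is deterministic, there is a sequence on which the regret is
at least $n/2$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec:p1} for the upper bound and Appendix \ref{sec:low1} for
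the lower bounds.
\end{proof}

With $s=1$, the memory is polylogarithmic and the regret is logarithmic in $n$.
With $b=Cs\Lam^4$, the upper and lower bounds differ by a factor of order
$\Lam^5$, which we have not tried to reduce. The rule does not depend on
$\eps$, so \eqref{eq:main2} can be integrated into a bound in expectation. It
does not depend on $J$ either, so it also competes with a reference function
that changes a few times. When the loss takes its values in $[0;B]$, the rule
needs to evaluate only $Cs\log^3n$ reference functions per round, the constants
in the theorem then depending on $\lam B$.

The last assertion of the theorem shows that randomization is necessary. It is
the least square analogue of a result of Woodruff, Zhang and Zhou \cite{Woo23}
on binary prediction. Randomization is also what blocks the usual route from
slow to fast rates, in which an algorithm for linear losses is given gradients
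taken at its own predictions. These gradients depend on the draws of the
algorithm, and against linear losses that may depend on its past choices,
sublinear regret requires a memory polynomial in $M$ \cite{Pen23b}.

The implication does hold in the other direction. Our construction gives a
first order bound for any bounded loss.

\begin{theorem}\label{th:2}
Let $\ell$ be any loss with values in $[0;1]$, $s\in\{1,\dots,M\}$ and
$0<\eta\le1/2$. With at most $Cs\Lam^4$ bits, one can choose before each round
a distribution $p_t$ on $\G$ such that for any sequence, any interval $J$, any
$g\in\G$ and any $0<\eps<1$, with probability at least $1-\eps$,
$$\sum_{t\in J}\E_{g'\sim p_t}\,\ell[y_t,g'(x_t)]
\le(1+\eta)\Sigma_J(g)+\frac K\eta,
\qquad K\eqdef C\Lam\frac Ms\logeeps.$$
\end{theorem}

\begin{proof}
See Appendix \ref{sec:p2}.
\end{proof}

If $\Sigma^*$ is a known bound on the loss of the best function, the choice
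$\eta=\min(1/2,\sqrt{K/\Sigma^*})$ gives the regret $2\sqrt{K\Sigma^*}+2K$.
Taking $\Sigma^*=n$ recovers the rate of \cite{Pen23b}, and the bound improves
on it when $\Sigma^*$ is much smaller than $n$.

\section{Deviation convergence rate}

Now let the pairs $Z_1,\dots,Z_n$ be random, with any joint distribution. Let
$P_t$ be the conditional distribution of $Z_t$ given the previous pairs, and
$$R_t(h)\eqdef\int\ell[y,h(x)]\,P_t(dx,dy).$$
For i.i.d. data, $R_t$ is the usual risk $R$.

By \cite{Aud07a}, a small regret does not imply that the excess risk is small
with high probability. We obtain such a bound by combining two copies of the
rule of Theorem \ref{th:1}.

\begin{theorem}\label{th:3}
Assume that the loss is $\lam$-mixable with values in $[0;B]$. Let
$s\in\{1,\dots,M\}$. The following holds with $C$ depending only on $\lam B$.
\begin{enumerate}
\item There is a rule with at most $Cs\Lam^4$ bits such that for any
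distribution of $(Z_1,\dots,Z_n)$, any $g\in\G$ and any $0<\eps<1$, with
probability at least $1-\eps$,
\begin{equation}\label{eq:dev}
\frac1n\sum_{t=1}^n\big[R_t(\hh_t)-R_t(g)\big]
\le\frac{C\Lam}{\lam}\,\frac{M\logeeps}{s\,n}.
\end{equation}
If the data are i.i.d. and the loss is convex in the prediction, the same bound
holds for $R(\hg)-\min_{\G}R$, where $\hg=\frac1n\sum_{t=1}^n\hh_t$.
\item There are a rule with at most $C(s+\Lam)\Lam$ bits and a prediction
function $\hg$ determined by $W_n$ alone such that, for i.i.d. data and any
$0<\eps<1$, with probability at least $1-\eps$,
$$R(\hg)-\min_{g\in\G}R(g)\le\frac{C\Lam^2}{\lam}\,\frac{M\logeeps}{s\,n}.$$
\end{enumerate}
Conversely, consider the expert setting with any $c_0$-curved loss. Let
$0<\eps\le1/64$, and let $\hg$ be determined by the states $W_0,\dots,W_n$ of a
rule with $b\ge1$ bits. There is a distribution of i.i.d. data for which, with
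probability at least $2\eps$,
\begin{equation}\label{eq:devlow}
R(\hg)-\min_{g\in\G}R(g)\ge
\frac{c_0}{64}\min\Big(1,\frac{M\logeps}{b\,n}\Big).
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{sec:p3}.
\end{proof}

The progressive mean in the first item is a function of all the states and is
not stored by the rule. The second item shows that, for i.i.d. data, the final
function can be stored as well. Its proof is a simple greedy argument which
does not extend to arbitrary sequences.

With unlimited memory, the optimal deviations for the least square loss are of
order $[\log M+\logeps]/n$ \cite{Aud07b}: the complexity and confidence terms
add up. Theorem \ref{th:3} shows that under a memory constraint they multiply,
whatever the algorithm.

\section{Proof of the upper bound of Theorem \ref{th:1}}\label{sec:p1}

The rule is a stack of layers. Each layer receives the mixture of the previous
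one and recovers a twentieth of its regret, up to an additive term. To do so,
it samples reference functions, keeps a few of them, and mixes those with the
mixture it received.

The analysis asks what would have happened to the best function had it been
sampled at a given time. This question, and the use of several levels, come
from \cite{Pen23a,Pen23b}. As explained in \cite{Pen23b}, the difficulty is that
sampling one more function changes the fate of the others. Since our layers aim
only at a fraction of the regret, we can use a removal rule in which the fate
of a sample does not depend on earlier samples. Reading the draws backwards in
time then gives a supermartingale.

The other ingredients are classical: dyadic intervals as in \cite{Dan15}, the
fixed share update of \cite{Her98}, and a geometric pruning similar to that of
smooth histograms \cite{Bra07}.

\subsection{Reduction to a game of returns}

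A \emph{table of returns with range $\beta$} is a family of positive numbers
$r_t(g)$, fixed in advance, such that $\log r_t(g)-\log r_t(g')\le\beta$ for all
$t\in\iv0n$ and $g,g'\in\G$. For a distribution $p$ on $\G$, put
$r_t(p)\eqdef\E_{g\sim p}\,r_t(g)$. A \emph{strategy} chooses $p_t$ from its
state before reading $r_t$. Define
\begin{gather*}
H\eqdef\lceil\log_2n\rceil+1,\qquad N\eqdef sH(H+1),\qquad
L\eqdef\lceil20\log n\rceil,\\
\alpha\eqdef\frac1{n+1},\qquad \omega\eqdef\frac{\alpha}{N+1},\qquad
\theta\eqdef\max\big(\beta,\,4\log(\omega^{-1})\big).
\end{gather*}

\begin{proposition}\label{prop}
There is a strategy such that for any table with range $\beta$, any interval
$J$, any $A\subset\G$ with $\pi(A)>0$ and any $0<\eps<1$, with probability at
least $1-\eps$,
$$\min_{g\in A}\sum_{t\in J}\log\frac{r_t(g)}{r_t(p_t)}
\le300\,\theta\Big(1+\frac{\logeeps}{s\,\pi(A)}\Big).$$
In each round it reads at most $LN+1$ returns, and $p_t$ is supported by the
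corresponding functions. Its state has at most $CLN\log[Mns(1+\beta)]$ bits.
\end{proposition}

Let us deduce \eqref{eq:main}. Let $\pi_0$ be uniform on $\G$, let
$\varrho_t(g)\eqdef e^{-\lam\ell[y_t,g(x_t)]}$, and set
$$r_t(g)\eqdef(1-\alpha)\varrho_t(g)+\alpha\,\E_{g'\sim\pi_0}\,\varrho_t(g').$$
If $\varrho_t\equiv0$, set $r_t\equiv1$ instead. Inequality \eqref{eq:main} is
trivial when $J$ contains such a round. This table has range
$\beta=\log[M(n+1)]$. Run the strategy on it and take
$\hh_t=h_{(1-\alpha)p_t+\alpha\pi_0}$. In rounds where $\varrho_t\not\equiv0$,
we have
$$\lam\ell[y_t,\hh_t(x_t)]\le-\log r_t(p_t)
\quad\text{and}\quad
-\log r_t(g)\le\lam\ell[y_t,g(x_t)]+\frac1n.$$
Since $s\le M$, we have $\theta\le C\Lam$ and the state has at most $Cs\Lam^4$
bits. This proves \eqref{eq:main}. For a loss with values in $[0;B]$, one can
instead use $r_t=\varrho_t$, $\beta=\lam B$ and $\hh_t=h_{p_t}$.

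The rest of the section proves the proposition.

\subsection{Construction of one layer}

A layer receives a \emph{baseline} distribution $p^-_t$ before each round.
Until Section \ref{sec:stack}, we treat the sequence $(p_t^-)$ as
deterministic. The gain of $g$ over the baseline, rounded down, is
$$\delta_t(g)\eqdef\frac1n\Big\lfloor n\log\frac{r_t(g)}{r_t(p^-_t)}\Big\rfloor
\le\beta\le\theta.$$
For an interval $K$, let
$$T_g(K)\eqdef\sum_{t\in K}\delta_t(g)
\qquad\text{and}\qquad
D_g(K)\eqdef\max_{K'\subset K}T_g(K'),$$
where $K'$ ranges over the subintervals of $K$, including the empty one. For
fixed $u$, the value $D=D_g(\iv uv)$ can be maintained as $v$ grows with two
registers, which start at zero:
$c\leftarrow\max(0,c+\delta_v(g))$, then $D\leftarrow\max(D,c)$.

\subsubsection{Sampling and removal.}
A \emph{block} is an interval $\iv{k2^h}{(k+1)2^h}$, where $h,k\ge0$ are
integers with $h<H$ and $k2^h<n$. We say that a block $I'$ \emph{follows} a
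block $I$ if it has the same length and lies to the right of $I$, not
necessarily next to it.

For each block $I=\iv u{u'}$, just before round $u+1$, the layer draws a list
$\G_I$ of $s$ independent functions with distribution $\pi$. The \emph{score} of
$I$ after round $v>u$ is
$$S_I(v)\eqdef\max_{g\in\G_I}D_g(\iv uv).$$
The block is \emph{held} from round $u+1$ until it is removed. It is removed at
the end of the first round $v\ge u'$ in which one of the following occurs:
\begin{itemize}
\item[(R1)] $S_I(v)<\theta$;
\item[(R2)] some block $I'$ following $I$ is held in round $v$ and satisfies
$$S_{I'}(v)\ge\max\big(\theta,\,S_I(v)/2\big).$$
\end{itemize}
The removals of a round are simultaneous. A block removed at the end of round
$v$ counts as held in round $v$.

\begin{lemma}\label{lem:pool}
At most $H(H+1)$ blocks are held in any round. The scores of a block $I$ and
the set of rounds in which it is held depend only on $\G_I$ and on the lists of
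the blocks following $I$.
\end{lemma}

\begin{proof}
Fix a length and consider the blocks of this length held in round $v+1$. One of
them contains $v+1$. The other $k$ blocks were held in round $v$ and passed both
tests at its end. Their scores after round $v$ therefore lie in
$[\theta;n\theta]$ and, from left to right, each is less than half the previous
one. Hence $2^{k-1}\le n$ and $k\le H$. There are $H$ lengths. The second
assertion follows by induction from right to left, since (R2) refers only to
blocks following $I$. \qed
\end{proof}

\subsubsection{Weights.}
In round $t$, the \emph{entries} are the baseline, denoted $0$, and the pairs
$(I,i)$, where $I$ is held and $i$ is a position in the list $\G_I$. By Lemma
\ref{lem:pool}, there are at most $N$ such pairs. Each entry $j$ stands for a
distribution on $\G$, namely $p_t^-$ or a point mass, whose return is denoted
$r_t(j)$. The layer outputs the mixture $p_t$ of these distributions with
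weights $w_t(j)$, defined as follows.

After round $t$, put $\bar w_t(j)\eqdef w_t(j)r_t(j)/r_t(p_t)$. Put
$\bar w_t(j)\eqdef0$ for the entries that are new in round $t+1$, and
$\bar w_0(0)\eqdef1$. For the entries $j\ne0$ of round $t+1$, let
$$w_{t+1}(j)\eqdef\omega\Big(1+\Big\lfloor
\frac{(1-\alpha)\bar w_t(j)}{\omega}\Big\rfloor\Big).$$
These weights sum to at most $N\omega+(1-\alpha)[1-\bar w_t(0)]$. The baseline
receives the remaining mass, which is at least $\omega+(1-\alpha)\bar w_t(0)$.
Thus every entry of round $t+1$ satisfies
\begin{equation}\label{eq:w}
w_{t+1}(j)\ge\max\big(\omega,\,(1-\alpha)\bar w_t(j)\big).
\end{equation}

For each entry $j\ne0$, the layer stores a block, an element of $\G$, a multiple
of $\omega$ in $[0;1]$ and two multiples of $1/n$ in $[0;n\beta]$. This takes at
most $CN\log[Mns(1+\beta)]$ bits in all.

\subsection{Gain of one layer}

Fix $J=\iv{t_0}{t_1}$ and $A$. The regret of the baseline and the gain of the
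layer are
$$\Delta\eqdef\min_{g\in A}\sum_{t\in J}\log\frac{r_t(g)}{r_t(p_t^-)}
\qquad\text{and}\qquad
\Gamma\eqdef\sum_{t\in J}\log\frac{r_t(p_t)}{r_t(p_t^-)}.$$
A \emph{window} consists of an interval $K\subset J$, a block $I$ held in all
the rounds of $K$, and a function $g\in\G_I$ such that $T_g(K)\ge\theta$. Its
\emph{value} is $T_g(K)$.

\begin{lemma}\label{lem:win}
For any family of windows with disjoint intervals and total value $V$, possibly
empty, we have $\Gamma\ge(V-\theta)/2$.
\end{lemma}

\begin{proof}
The family has $k\le V/\theta$ windows. Let $j_t$ be the entry of the window
containing $t$, and $j_t=0$ if there is none. This sequence changes at most $2k$
times. By \eqref{eq:w}, the ratio $w_{t+1}(j_{t+1})/\bar w_t(j_t)$ is at least
$\omega$ at a change and at least $1-\alpha$ otherwise. Hence
$$\prod_{t\in J}\frac{r_t(p_t)}{r_t(j_t)}
=\prod_{t\in J}\frac{w_t(j_t)}{\bar w_t(j_t)}
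\ge\omega^{2k+1}(1-\alpha)^n\ge\omega^{2k+2},$$
because $(1-\alpha)^n\ge1/e\ge\omega$. The gains were rounded down, so
$\sum_{t\in J}\log[r_t(j_t)/r_t(p_t^-)]\ge V$. Since
$\log(\omega^{-1})\le\theta/4$, we get
$\Gamma\ge V-(k+1)\theta/2\ge(V-\theta)/2$. \qed
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
For any $0<\eps<1$, with probability at least $1-\eps$,
\begin{equation}\label{eq:key}
\Gamma\ge\frac\Delta{20}-\theta\Big(1+\frac{\logeps}{s\,\pi(A)}\Big).
\end{equation}
\end{lemma}

If $\Delta<6\theta$, this follows from Lemma \ref{lem:win} with the empty family.
We assume from now on that $\Delta\ge6\theta$.

Each $g\in A$ satisfies $T_g(J)\ge\Delta-1$. Let $m_g$ be the first $m\in J$
such that $T_g(\iv{t_0}m)\ge\Delta/2$. This time is deterministic. Since the
increments are at most $\theta$ and $\theta\ge1$,
\begin{equation}\label{eq:half}
T_g(\iv{t_0}{m_g})\ge\frac\Delta2
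\qquad\text{and}\qquad
T_g(\iv{m_g}{t_1})\ge\frac\Delta2-2\theta\ge\theta.
\end{equation}
We show that, with high probability, either some $g\in A$ is sampled before
$m_g$ and kept until $t_1$, or the blocks that would have removed it provide
enough windows.

\subsubsection{Safe blocks.}
A block $I=\iv u{u'}$ is \emph{safe for $g\in A$} if
\begin{itemize}
\item[(S1)] $u<m_g$ and $D_g(\iv u{\min(u',m_g)})\ge\theta$;
\item[(S2)] there is no round $v\le t_1$ in which a block $I'$ following $I$ is
held and satisfies
$$S_{I'}(v)\ge\max\big(\theta,\,D_g(\iv uv)/2\big).$$
\end{itemize}
This definition does not require $g\in\G_I$. By Lemma \ref{lem:pool}, the set
$A_I$ of the $g\in A$ for which $I$ is safe depends only on the lists of the
blocks following $I$.

Let $E$ be the event that $\G_I$ meets $A_I$ for some block $I$. On $E$, take
such a block $I=\iv u{u'}$ and $g\in\G_I\cap A_I$. We have
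$S_I(v)\ge D_g(\iv uv)$ for all $v$. So (S1) excludes (R1), and (S2) excludes
(R2) up to round $t_1$. The block is therefore held throughout
$\iv{m_g}{t_1}$. By \eqref{eq:half} and Lemma \ref{lem:win},
$$\Gamma\ge\frac\Delta4-\frac{3\theta}2\ge\frac\Delta{20}-\theta.$$
Thus \eqref{eq:key} holds on $E$.

\subsubsection{Outside $E$, few blocks are safe.}
Reveal the lists length by length and, for each length, from right to left. When
$\G_I$ is about to be revealed, $A_I$ is known and $\G_I$ is independent of what
has been revealed. The variable
${\bf 1}_{\G_I\cap A_I=\emptyset}\,e^{s\pi(A_I)}$ then has conditional
expectation $[1-\pi(A_I)]^se^{s\pi(A_I)}\le1$. Taking the product over all
blocks gives
$$\E\Big[{\bf 1}_{E^c}\,\exp\Big(s\sum_I\pi(A_I)\Big)\Big]\le1.$$
So, with probability at least $1-\eps$, either $E$ holds or
$\sum_I\pi(A_I)\le\logeps/s$.

Let $\nu(g)$ be the number of blocks that are safe for $g$. We have
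$\sum_I\pi(A_I)=\sum_{g\in A}\pi(g)\nu(g)$. In the second case, some $g\in A$
therefore satisfies $\nu(g)\le\logeps/[s\pi(A)]$. To finish the proof of Lemma
\ref{lem:key}, it suffices to show that for all values of the draws and all
$g\in A$,
\begin{equation}\label{eq:det}
\Gamma\ge\frac\Delta{20}-\theta[1+\nu(g)].
\end{equation}

\subsubsection{Blocks that are not safe provide windows.}
Fix the draws and $g\in A$. We move a position $\tau$ forward from $t_0$ in
steps. We stop when $\tau\ge m_g$, or when $T_g(\iv\tau t)<2\theta$ for all
$t\in\iv\tau{m_g}$.

Otherwise, let $\tau'\le m_g$ be the first time such that
$T_g(\iv\tau{\tau'})\ge2\theta$. Then
\begin{equation}\label{eq:3theta}
T_g(\iv\tau t)\le3\theta\qquad\text{for }\tau\le t\le\tau',
\end{equation}
and $\iv\tau{\tau'}$ has at least two elements. The midpoint of the smallest
block containing this interval cuts it into two nonempty parts. One of them,
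say $K$, satisfies $T_g(K)\ge\theta$. Let $I=\iv u{u'}$ be the smallest block
containing $K$. Since $K$ is an initial or a final segment of a block, we have
$|K|>|I|/2$. Since $K\subset I\cap\iv\tau{\tau'}$, the block $I$ satisfies
(S1), and we have $u<\tau'$ and $u'>\tau$. There are two cases.
\begin{itemize}
\item If $I$ is safe for $g$, the new position is $\tau'$.
\item If not, (S2) fails for some $v\le t_1$ and some $I'$ following $I$. The
new position is $\tau''\eqdef\max(\tau',v)$. The score $S_{I'}(v)\ge\theta$ is
attained by a function of $\G_{I'}$ on an interval throughout which $I'$ is
held. This is a window of value $S_{I'}(v)$, and its interval lies in
$\iv{u'}v\subset\iv\tau{\tau''}$. Moreover, by \eqref{eq:3theta} and
$u<\tau'$, for $\tau\le t\le\tau''$,
\begin{equation}\label{eq:5S}
T_g(\iv\tau t)\le3\theta+D_g(\iv uv)\le5S_{I'}(v).
\end{equation}
\end{itemize}
The intervals $K$ of different steps are disjoint, and each covers more than
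half of its block $I$. These blocks are therefore distinct, so the first case
occurs at most $\nu(g)$ times. The windows found in the second case have
disjoint intervals. Let $V$ be their total value.

Cut $\iv{t_0}{m_g}$ at the successive positions. Bound each piece by
\eqref{eq:3theta} or \eqref{eq:5S}, and the piece left when we stop by
$2\theta$. With \eqref{eq:half}, this gives
$$\frac\Delta2\le T_g(\iv{t_0}{m_g})\le3\theta\nu(g)+5V+2\theta.$$
By Lemma \ref{lem:win},
$$\Gamma\ge\frac{V-\theta}2
\ge\frac\Delta{20}-\frac{3\theta}{10}\nu(g)-\frac{7\theta}{10}.$$
This proves \eqref{eq:det} and Lemma \ref{lem:key}. \qed

\subsection{Stacking the layers}\label{sec:stack}

Let $p^{(0)}_t$ be the point mass at a fixed element of $\G$. For
$k=1,\dots,L$, let $p^{(k)}_t$ be the output of a layer with baseline
$p^{(k-1)}_t$ and with its own independent draws. The strategy plays
$p_t^{(L)}$. The claims of Proposition \ref{prop} on memory and on the returns
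read follow from the construction of a layer.

Put
$$\Delta_k\eqdef\min_{g\in A}\sum_{t\in J}\log\frac{r_t(g)}{r_t(p_t^{(k)})}.$$
Then $\Delta_0\le n\theta$, and $\Delta_{k-1}-\Delta_k$ is the gain of layer
$k$. No layer influences the previous ones. Conditionally on their draws, the
baseline of layer $k$ is thus deterministic. Apply Lemma \ref{lem:key} to this
layer with $\eps\,2^{-(L-k+1)}$ in place of $\eps$. With probability at least
$1-\eps$, for all $k$,
$$\Delta_k\le\frac{19}{20}\Delta_{k-1}
+\theta\Big(1+\frac{\logeps+(L-k+1)\log2}{s\,\pi(A)}\Big).$$
We have $(19/20)^L\le1/n$, $\sum_{i\ge0}(19/20)^i=20$ and
$\sum_{i\ge0}(i+1)(19/20)^i=400$. Hence
$$\Delta_L\le\theta\Big(21+\frac{20\logeps+400\log2}{s\,\pi(A)}\Big),$$
which proves Proposition \ref{prop}. \qed

\section{Proof of Theorem \ref{th:3}}\label{sec:p3}

\subsection{Proof of the upper bounds}

Put $\beta\eqdef\lam B$, $\mu\eqdef1/(32+8\beta)$ and
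$\phi(u)\eqdef\log\cosh(u/2)$. The function $\phi$ is even and convex, and
\begin{equation}\label{eq:mid}
\log\frac{1+e^u}2=\frac u2+\phi(u).
\end{equation}
Integrating $\tanh x\ge x/(1+x)$, valid for $x\ge0$, gives
$\log\cosh x\ge x^2/(2+2|x|)$. Hence
\begin{equation}\label{eq:phi}
\phi(u)\ge\phi(u/2)\ge\mu u^2\qquad\text{for }|u|\le\beta.
\end{equation}

We also use a standard martingale inequality (see e.g.\ \cite{Win17}). Let
$U_1,\dots,U_m$ be adapted variables with $|U_t|\le\beta$, and let $\bar U_t$ be
their conditional means given the past. With probability at least $1-\eps$,
\begin{equation}\label{eq:mart}
\sum_t\bar U_t\le\sum_t(U_t+\mu U_t^2)+\frac{\logeps}\mu.
\end{equation}
Indeed, $e^{x-x^2}\le1+x$ for $x\ge-1/2$. So
$\exp(\mu\bar U_t-\mu U_t-\mu^2U_t^2)$ has conditional mean at most
$e^{\mu\bar U_t}(1-\mu\bar U_t)\le1$, and Markov's inequality applies to the
product.

\subsubsection{Arbitrary processes.}
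The gain $\phi$ made by taking a midpoint is what yields fast deviations in
\cite{Aud07b,Saa22,Hoe23}. In \cite{Hoe23}, midpoints are taken with the current
prediction of the algorithm itself. Here this would make the table depend on
the draws of the strategy, so we use two copies, the first of which ignores the
second.

Let $\pi$ be uniform and $r_t(g)\eqdef e^{-\lam\ell[Y_t,g(X_t)]}$. Run the
strategy of Proposition \ref{prop} on this table, and call its output $p_t$. Run
an independent copy on the table
$$r'_t(g)\eqdef\frac{r_t(p_t)+r_t(g)}2,$$
and call its output $p'_t$. Both tables have range $\beta$. The rule is
$$\hh_t\eqdef h_{q_t},\qquad q_t\eqdef\frac{3p_t+p'_t}4.$$

Fix $g\in\G$ and put
$$u_t\eqdef\log\frac{r_t(g)}{r_t(p_t)},\qquad
u'_t\eqdef\log\frac{r'_t(p'_t)}{r_t(p_t)},\qquad
v_t\eqdef\log\frac{r_t(g)}{r_t(q_t)}.$$
Let $K\eqdef300\,\theta\,[1+(M/s)\log(3e\eps^{-1})]$. Apply Proposition
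\ref{prop} with $A=\{g\}$ to the first copy given the data, and to the second
copy given the data and the first copy. By \eqref{eq:mid}, with probability at
least $1-2\eps/3$,
$$\sum_tu_t\le K
\qquad\text{and}\qquad
\sum_t\Big[\frac{u_t}2+\phi(u_t)-u'_t\Big]\le K.$$
Since $r_t(q_t)=[r_t(p_t)+r'_t(p'_t)]/2$, we have
$v_t=u_t-u'_t/2-\phi(u'_t)$ and $|v_t|\le|u_t|+|u'_t|$. On the above event,
\begin{align*}
\sum_tv_t
&\le\frac34\sum_tu_t+\frac K2-\frac12\sum_t\phi(u_t)-\sum_t\phi(u'_t)\\
&\le\frac{5K}4-\sum_t\phi(v_t/2),
\end{align*}
where we used $\phi(v_t/2)\le[\phi(u_t)+\phi(u'_t)]/2$.

Now let $U_t\eqdef\lam\ell[Y_t,\hh_t(X_t)]-\lam\ell[Y_t,g(X_t)]$. By
\eqref{eq:mix}, $U_t\le v_t$. The map $v\mapsto v+\phi(v/2)$ is increasing and
$|U_t|\le\beta$, so \eqref{eq:phi} gives
$$\sum_t(U_t+\mu U_t^2)\le\frac{5K}4.$$
Given all the draws of the rule and $Z_1,\dots,Z_{t-1}$, the mean of $U_t$ is
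$\lam[R_t(\hh_t)-R_t(g)]$. Inequality \eqref{eq:mart} with $\eps/3$ then proves
\eqref{eq:dev}. The statement on the progressive mean follows from Jensen's
inequality, with $g$ a minimizer of $R$ on $\G$.

\subsubsection{Independent data and a stored prediction function.}
We build the mixture greedily, in the spirit of \cite{Li99}. For $z=(x,y)$, let
$r(z,p)\eqdef\E_{g\sim p}\,e^{-\lam\ell[y,g(x)]}$, and identify $g$ with the
point mass at $g$. Let $g^*$ minimize $R$ on $\G$, and put
$$\Delta(p)\eqdef\E\log\frac{r(Z,g^*)}{r(Z,p)}\le\beta.$$
By \eqref{eq:mix}, $\lam[R(h_p)-R(g^*)]\le\Delta(p)$.

Let $k\eqdef\lceil4\log n\rceil$ and
$m\eqdef\lfloor n/(k\lceil M/s\rceil)\rfloor$. If $m=0$, the claimed bound
exceeds $B$ for $C$ large enough. Otherwise $m\ge ns/(4kM)$. Split $\G$ into
$\lceil M/s\rceil$ groups of size at most $s$. Start from any point mass $p$ and
perform $k$ stages. In a stage, each group in turn receives $m$ new pairs. For
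each $g$ in the group, the rule computes on these pairs the empirical mean of
$$F_g(Z)\eqdef\log\frac{r(Z,p)+r(Z,g)}{2\,r(Z,p)},$$
each term being rounded down to a multiple of $1/n$. At the end of the stage,
$p$ is replaced by $p_g\eqdef(3p+g)/4$, where $g$ has the largest mean. The rule
stores $s$ sums, the best function of the current stage with its sum, and the
functions chosen in earlier stages. This takes at most $C(s+\Lam)\Lam$ bits.
The output is $\hg=h_p$ for the final $p$.

Consider one stage, given the previous ones. Let $\bar F_g$ be the empirical
mean before rounding, and $a\eqdef\log[k(M+1)/\eps]/(\mu m)$. Each of the
following $M+1$ inequalities fails with probability at most $\eps/[k(M+1)]$:
$$2\bar F_{g^*}\ge\Delta(p)-a,\qquad
\bar F_g\le2[\Delta(p)-\Delta(p_g)]+a\quad(g\in\G).$$
The first is \eqref{eq:mart} for $U=\log[r(Z,g^*)/r(Z,p)]$, since
$2F_{g^*}=U+2\phi(U)\ge U+\mu U^2$. The others follow from Chernoff's bound,
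since $\E e^{\mu F_g}\le\exp[\mu\,\E(F_g+\mu F_g^2)]$ and, by \eqref{eq:mid} and
\eqref{eq:phi},
$$\E(F_g+\mu F_g^2)\le2\,\E\log\frac{1+e^{F_g}}2=2[\Delta(p)-\Delta(p_g)].$$
The chosen $g$ satisfies $\bar F_g\ge\bar F_{g^*}-1/n$. When the $M+1$
inequalities hold, it therefore satisfies
$\Delta(p_g)\le\frac34\Delta(p)+a+1/n$. So, with probability at least $1-\eps$,
the final mixture has $\Delta(p)\le4a+(\beta+4)/n$. This proves the second
item.

\subsection{Proof of the lower bound}

We use the hidden coordinate construction and the information bound of Shamir
\cite{Sha14}; see also \cite{Ste15,Sri22}. The factor $\logeps$ comes from
taking the divergence from the null distribution to the alternatives.

\subsubsection{Distributions generating the data.}
Let
$$\gamma^2\eqdef\frac1{16}\min\Big(1,\frac{M\logeps}{b\,n}\Big),\qquad\gamma>0,$$
and let $y'_\pm$ attain the minimum defining $\psi(\pm\gamma)$. Given signs
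$\xi_1,\dots,\xi_M$ and $\sigma$, put $X=(y'_{\xi_1},\dots,y'_{\xi_M})$ and
$Y=y_\sigma$. Under $P^0$, the $M+1$ signs are independent and uniform. For
$j\ge1$, the distribution $P^j$ has density $1+\gamma\zeta_j$ with respect to
$P^0$, where $\zeta_j\eqdef\sigma\xi_j$.

Under each $P^j$, the vector $\xi$ is uniform, and the $j$-th expert has the
smallest possible conditional risk given $\xi$, namely $\psi(\gamma\xi_j)$. Let
$\mathcal E_j(h)$ be the excess risk of $h$ under $P^j$. When $\xi_j\ne\xi_k$,
the conditional excess risks of $h$ under $P^j$ and $P^k$ sum to at least
$2\psi(0)-\psi(\gamma)-\psi(-\gamma)$. Hence
$\mathcal E_j(h)+\mathcal E_k(h)\ge c_0\gamma^2/2$ for $j\ne k$, and the events
$$E_j\eqdef\{\mathcal E_j(\hg)<c_0\gamma^2/4\}$$
are disjoint.

\subsubsection{Information carried by the states.}
Fix $t$ and the value of $W_{t-1}$. Let $Q^j$ be the distribution of $W_t$ when
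$Z_t$ is generated by $P^j$, and let $a_j(w)\eqdef\E^0[\zeta_j\,|\,W_t=w]$. Then
$Q^j(w)=Q^0(w)[1+\gamma a_j(w)]$ and $\E^0a_j(W_t)=0$. Therefore
$$\KL(Q^0\|Q^j)=-\E^0\log[1+\gamma a_j(W_t)]\le\gamma^2\,\E^0a_j(W_t)^2.$$
Under $P^0$, the $\zeta_j$ are independent uniform signs. Writing $\mathcal I$
for mutual information, Pinsker's inequality and independence give
$$\frac12\sum_j\E^0a_j(W_t)^2\le\sum_j\mathcal I(\zeta_j;W_t)
\le\mathcal I(\zeta;W_t)\le b\log2.$$
Let $\P^j$ be the distribution of $(W_0,\dots,W_n)$ for i.i.d. data generated by
$P^j$. In the chain rule for $\KL(\P^0\|\P^j)$, the previous state is averaged
under $\P^0$ for every $j$. Hence $\sum_j\KL(\P^0\|\P^j)\le2nb\gamma^2$.

\subsubsection{Conclusion.}
Fewer than $M/2$ indices satisfy $\KL(\P^0\|\P^j)>4nb\gamma^2/M$, and at most
one satisfies $\P^0(E_j)>1/2$. Take an index $j$ of neither kind. By the data
processing inequality,
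$$\frac12\log\frac1{\P^j(E_j^c)}-\log2\le\KL(\P^0\|\P^j)\le\frac{\logeps}4.$$
So $\P^j(E_j^c)\ge\sqrt\eps/4\ge2\eps$, which proves \eqref{eq:devlow}. \qed

\appendix

\section{Proof of the lower bounds of Theorem \ref{th:1}}\label{sec:low1}

Apply \eqref{eq:devlow} with $c_0=2$ to $\hg=\frac1n\sum_t\hh_t$. Let $g$ be the
best expert for the resulting distribution. By construction, $g$ is the
regression function. Put $d_t\eqdef R(\hh_t)-R(g)=\|\hh_t-g\|^2_{L^2}$. By
convexity, with probability at least $2\eps$,
$$\sum_td_t\ge\frac{M\logeps}{32\,b}.$$
The variable $U_t\eqdef[Y_t-\hh_t(X_t)]^2-[Y_t-g(X_t)]^2$ satisfies
$|U_t|\le4$ and $|U_t|\le4|\hh_t(X_t)-g(X_t)|$. Given the past, its mean is
$d_t$ and its second moment is at most $16d_t$. The conditional mean of
$e^{-U_t/32}$ is thus at most $1-d_t/64$. By Markov's inequality, with
probability at least $1-\eps$,
$$\sum_tU_t\ge\frac12\sum_td_t-32\logeps.$$
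Since $M/b\ge2^{12}$, the regret is at least $M\logeps/(128b)$ with probability
at least $\eps$ over the data and the draws. By Fubini's theorem, the same holds
over the draws alone for some fixed sequence.

Now let the rule be deterministic. We define states $w_t$, outputs $y_t$ and
sets $\X_t\subset\{-1,1\}^M$ by induction, starting from the initial state
$w_0$. The state $w_{t-1}$ determines $\hh_t$. For each $x\in\{-1,1\}^M$, choose
$y(x)\in\{-1,1\}$ with $[y(x)-\hh_t(x)]^2\ge1$. The pair formed by $y(x)$ and
the state reached after reading $(x,y(x))$ takes at most $2^{b+1}$ values. Let
$(y_t,w_t)$ be the most frequent value, and $\X_t$ the set of the $x$ that
produce it.

Since $|\X_t|\ge2^{M-b-1}$, at most $b+1$ coordinates are constant on $\X_t$. So
some coordinate $j$ is constant on at most $n(b+1)/M$ of the sets $\X_t$. Choose
$x_t\in\X_t$, with $j$-th coordinate equal to $y_t$ whenever possible. On the
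sequence $(x_t,y_t)$, the rule goes through the states $w_t$ and loses at least
$n$. The $j$-th expert loses at most $4n(b+1)/M\le n/2$. \qed

\section{Proof of Theorem \ref{th:2}}\label{sec:p2}

Apply Proposition \ref{prop} with $\pi$ uniform and $A=\{g\}$ to the table
$r_t(g')\eqdef1-\eta\,\ell[y_t,g'(x_t)]$, which has range $\log2$. Since
$x\le-\log(1-x)\le x+x^2$ on $[0;1/2]$, we have
\begin{gather*}
\eta\,\E_{g'\sim p_t}\,\ell[y_t,g'(x_t)]\le-\log r_t(p_t),\\
-\log r_t(g)\le\eta(1+\eta)\,\ell[y_t,g(x_t)].
\end{gather*}
Summing over $t\in J$ and dividing by $\eta$ gives the result. \qed

\begin{thebibliography}{99}

\bibitem{Aam23}
A.~Aamand, J.~Y. Chen, H.~L. Nguyen, and S.~Silwal.
Improved space bounds for learning with experts.
arXiv:2303.01453, 2023.

\bibitem{Aud07a}
J.-Y. Audibert.
No fast exponential deviation inequalities for the progressive mixture rule.
arXiv preprint, March 2007.

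\bibitem{Aud07b}
J.-Y. Audibert.
Progressive mixture rules are deviation suboptimal.
In \emph{Advances in Neural Information Processing Systems}, 2007.

\bibitem{Bar87}
A.~Barron.
Are Bayes rules consistent in information?
In \emph{Open Problems in Communication and Computation}. Springer, 1987.

\bibitem{Bra26}
V.~Braverman, S.~Garg, C.~Wang, D.~P. Woodruff, and S.~Zhou.
Online learning with limited information in the sliding window model.
arXiv:2601.03533, 2026.

\bibitem{Bra07}
V.~Braverman and R.~Ostrovsky.
Smooth histograms for sliding windows.
In \emph{FOCS}, 2007.

\bibitem{Cat97}
O.~Catoni.
A mixture approach to universal model selection.
Preprint LMENS 97-30, 1997.

\bibitem{Dan15}
A.~Daniely, A.~Gonen, and S.~Shalev-Shwartz.
Strongly adaptive online learning.
In \emph{ICML}, 2015.

\bibitem{Hau98}
D.~Haussler, J.~Kivinen, and M.~K. Warmuth.
Sequential prediction of individual sequences under general loss functions.
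\emph{IEEE Trans. Inform. Theory}, 44:1906--1925, 1998.

\bibitem{Her98}
M.~Herbster and M.~K. Warmuth.
Tracking the best expert.
\emph{Machine Learning}, 32:151--178, 1998.

\bibitem{Hoe23}
D.~van~der Hoeven, N.~Zhivotovskiy, and N.~Cesa-Bianchi.
High-probability risk bounds via sequential predictors.
arXiv:2308.07588, 2023.

\bibitem{Lec14}
G.~Lecu\'e and P.~Rigollet.
Optimal learning with $Q$-aggregation.
\emph{Ann. Statist.}, 42:211--224, 2014.

\bibitem{Li99}
J.~Q. Li and A.~Barron.
Mixture density estimation.
In \emph{Advances in Neural Information Processing Systems}, 1999.

\bibitem{Pen23b}
B.~Peng and A.~Rubinstein.
Near optimal memory-regret tradeoff for online learning.
In \emph{FOCS}, 2023. arXiv:2303.01673.

\bibitem{Pen23a}
B.~Peng and F.~Zhang.
Online prediction in sub-linear space.
In \emph{SODA}, 2023. arXiv:2207.07974.

\bibitem{Saa22}
E.~M. Saad and G.~Blanchard.
Constant regret for sequence prediction with limited advice.
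arXiv:2210.02256, 2022.

\bibitem{Sha14}
O.~Shamir.
Fundamental limits of online and distributed algorithms for statistical
learning and estimation.
In \emph{Advances in Neural Information Processing Systems}, 2014.

\bibitem{Sri22}
V.~Srinivas, D.~P. Woodruff, Z.~Xu, and S.~Zhou.
Memory bounds for the experts problem.
In \emph{STOC}, 2022. arXiv:2204.09837.

\bibitem{Ste15}
J.~Steinhardt and J.~Duchi.
Minimax rates for memory-bounded sparse linear regression.
In \emph{COLT}, 2015.

\bibitem{Vov90}
V.~Vovk.
Aggregating strategies.
In \emph{COLT}, 1990.

\bibitem{Win17}
O.~Wintenberger.
Optimal learning with Bernstein online aggregation.
\emph{Machine Learning}, 106:119--141, 2017.

\bibitem{Woo23}
D.~P. Woodruff, F.~Zhang, and S.~Zhou.
Streaming algorithms for learning with experts: deterministic versus robust.
arXiv:2303.01709, 2023.

\end{thebibliography}

\end{document}
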